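\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem*{exm}{Example}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cU}{{\mathcal U}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rows}{rows}
\DeclareMathOperator{\ov}{ov}

\title{Haiman's conjecture is equivalent to broken ribbon positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haiman proved that the Frobenius character of a Kazhdan-Lusztig basis element of the Hecke algebra of $S_n$ is Schur positive, and conjectured that it is $h$-positive. We show that the conjecture, with its grading and unimodality, is equivalent to the apparently much weaker assertion that these characters are positive combinations of skew Schur functions of broken ribbons. The key is an identity that realizes every $h$-coefficient for $S_n$ as a coefficient of maximal length for an alternating permutation in $S_{2n+1}$. At $q=1$, broken ribbons can be replaced by all skew shapes whose rows overlap in $o(n)$ columns. We do not prove the conjecture itself, but we obtain some cases of it at real $q>0$.
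\end{abstract}

\maketitle

\section{Introduction}

We first fix notation. A \emph{partition} $\lambda\vdash n$ has parts $\lambda_1\geq\lambda_2\geq\ldots$ with sum $n$, and $\ell(\lambda)$ of them are nonzero. If $\ell(\lambda)\leq N$, we write $\lambda+M^N$ for $(\lambda_1+M,\ldots,\lambda_N+M)$. For a skew shape $D$, let $\rows(D)$ be the partition formed by its row lengths. The \emph{overlap} $\ov(D)$ is the largest number of columns shared by two consecutive rows. Thus $D$ is a \emph{horizontal strip} when $\ov(D)=0$, and a \emph{broken ribbon} when $\ov(D)\leq1$. A connected broken ribbon is a \emph{ribbon}.

\medskip

The monomial, complete and (skew) Schur symmetric functions are denoted $m_\lambda$, $h_\lambda$ and $s_D$, as in \cite[\S7]{stanley}. We have $\langle h_\lambda,m_\mu\rangle=\delta_{\lambda\mu}$ and $h_\mu=\sum_\lambda K_{\lambda\mu}s_\lambda$. A symmetric function \emph{has at most $N$ rows} if it lies in the span of the $s_\lambda$ with $\ell(\lambda)\leq N$. This is also the span of the $h_\lambda$ with $\ell(\lambda)\leq N$.

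\medskip

Let $q=v^2$ and $[k]=(v^k-v^{-k})/(v-v^{-1})$. The \emph{Hecke algebra} $H_n$ over $\Q(v)$ has basis $T_w$, $w\in S_n$, with $(T_s-q)(T_s+1)=0$ for simple reflections $s$. Its \emph{Kazhdan-Lusztig basis} \cite{kl} is
$$C'_w=v^{-\ell(w)}\sum_{x\leq w}P_{x,w}(q)T_x.$$
Let $\chi^\lambda$ be the character of the simple module $S^\lambda$, labeled so that $\chi^{(n)}(T_w)=q^{\ell(w)}$. For $X\in H_n$, put
$$\ch(X)=\sum_{\lambda\vdash n}\chi^\lambda(X)s_\lambda=\sum_{\lambda\vdash n}\phi^\lambda(X)h_\lambda.$$
This defines the \emph{monomial characters} $\phi^\lambda$. We abbreviate $\ch(C'_w)$ to $\ch_w$.

\medskip

Broken ribbons enter through Ram's Frobenius formula \cite{ram}. If $w$ has minimal length among the permutations of cycle type $\tau$, then $\ch(T_w)$ is the quantum power sum $\bar p_{\tau_1}\bar p_{\tau_2}\cdots$, where
$$\bar p_r=\sum_{k=1}^r(-1)^{r-k}q^{k-1}s_{k,1^{r-k}}.$$
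So $\ch(T_w)$ is a signed sum of skew Schur functions of broken ribbons. Konvalinka \cite{konv} found the broken ribbon rule for multiplying any skew Schur function by $\bar p_r$. His conjectured Hall-Littlewood analogues were settled by Konvalinka and Lauve \cite{kla}; see \cite{jl} for a recent extension to Hopf algebras.

\medskip

On the Kazhdan-Lusztig basis, one expects the signs to disappear. Let $\cP=\R_{\geq0}[v,v^{-1}]$, and let $\cU\subseteq\cP$ be the cone spanned by $[1],[2],[3],\ldots$. The values $\chi^\lambda(C'_w)$ and $\phi^\lambda(C'_w)$ lie in $v^{-\ell(w)}\Z[q]$. Such a value belongs to $\cU$ exactly when its coefficients are nonnegative, symmetric and unimodal. Haiman \cite{haiman} proved that $\chi^\lambda(C'_w)\in\cU$, and proposed the following.

\begin{conj}[Haiman's conjecture -- HC]
For all $n$, all $\lambda\vdash n$ and all $w\in S_n$, we have $\phi^\lambda(C'_w)\in\cU$.
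\end{conj}

For codominant $w$, this is the Shareshian-Wachs conjecture \cite{sw}. Its case $q=1$, the Stanley-Stembridge conjecture, was proved by Hikita \cite{hikita}, and a proof of its graded positivity part appears in \cite{openai}. For arbitrary $w$, McNulty has proved HC for hooks $\lambda$ \cite{hooks} and verified it for $n\leq10$ \cite{ten}.

\medskip

The $h_\lambda$ are the skew Schur functions of horizontal strips. Hence HC asks for a positive expansion of $\ch_w$ in shapes of overlap $0$, while Haiman's theorem supplies one in shapes of overlap at most $n/2$. It is natural to try an intermediate statement first, and broken ribbons are the obvious candidates. They span a larger cone than the $h_\lambda$, containing for instance all products of hook Schur functions. Our main result says that the intermediate statement is already the whole conjecture.

\medskip

Call a symmetric function with real coefficients \emph{$F$-positive} if its expansion in Gessel's fundamental quasisymmetric functions is nonnegative.

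\begin{thm}[Broken ribbon theorem -- BRT]\label{brt}
Let $\cC$ be either $\cP$ or $\cU$. The following statements are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For every permutation $w$ and every $\lambda$, we have $\phi^\lambda(C'_w)\in\cC$.
\item For every permutation $w$, we can write $\ch_w=\sum_D c_Ds_D$, where the sum is over broken ribbons and $c_D\in\cC$.
\item For every permutation $w$ and every $F$-positive symmetric function $g$, we have $\langle\ch_w,g\rangle\in\cC$.
\end{enumerate}
In {\rm(b)} and {\rm(c)}, it is enough to consider alternating permutations.
\end{thm}

The equivalence is not proved one permutation at a time: statement (b) for $S_{2n+1}$ gives statement (a) for $S_n$. Given $w\in S_n$, form the word
$$a_1b_1a_2b_2\cdots a_nb_n\,(n+1),\qquad a_j=\max\{j,w(j)+1\},\quad b_j=\min\{j,w(j)+1\}.$$
The letter $1$ occurs once, and each of $2,\ldots,n+1$ occurs twice. Simultaneously for all $i\geq2$, replace the first $i$ by $2i-1$ and the second by $2i-2$. Call the resulting permutation $\widehat w\in S_{2n+1}$. Since $a_j\geq b_j$, and the letter following $b_j$ is at least $j+1>b_j$, we have $\widehat w(1)>\widehat w(2)<\widehat w(3)>\cdots$.

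\begin{thm}[Column identity -- CI]\label{ci}
For $w\in S_n$, the function $\ch_{\widehat w}$ has at most $n+1$ rows, and
$$\phi^{\lambda+1^{n+1}}(C'_{\widehat w})=\phi^\lambda(C'_w)\qquad\text{for all }\lambda\vdash n.$$
\end{thm}

\begin{exm}
For $w=12$, we have $\ch_w=h_{11}$. The word is $21323$, so $\widehat w=31524$. This is a Coxeter element, and
$$\ch_{31524}=[5]h_5+[3]h_{41}+([2]^2+[3])h_{32}+h_{221}.$$
The only term with three parts is $h_{221}$, as CI predicts. For $w=21$, we have $\ch_w=[2]h_2$ and $\widehat w=51324$. Therefore the only term of $\ch_{51324}$ with three parts is $[2]h_{311}$.
\end{exm}

After evaluating $v$ at a positive number, we can allow much thicker shapes. The case $v=1$ of the next theorem concerns the immanant form of HC.

\begin{thm}[BRT']\label{thick}
Fix real numbers $r>0$ and $\varepsilon>0$, and a function $f\colon\N\to\R_{\geq0}$ with $f(n)/n\to0$. The following statements about the values at $v=r$ are equivalent.
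\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For every permutation $w$ and every $\lambda$, we have $\phi^\lambda(C'_w)\geq0$.
\item For all large $n$ and all $w\in S_n$, the function $\ch_w$ is a nonnegative combination of the $s_D$ with $\ov(D)\leq f(n)$.
\item For all large $n$ and all $w\in S_n$, we have $\phi^\lambda(C'_w)\geq0$ whenever $\lambda_{\ell(\lambda)}\geq f(n)$ and $\lambda_1\leq(1+\varepsilon)\lambda_{\ell(\lambda)}$.
\end{enumerate}
\end{thm}

So at $q=1$, improving the overlap $n/2$ in Haiman's theorem to any sublinear bound would prove his conjecture. The same is true of a proof for nearly rectangular shapes with long rows.

\medskip

The one deep ingredient in the proofs is known. It is the compatibility of canonical bases with Lusztig's transfer maps between $q$-Schur algebras. Our contributions are the permutation $\widehat w$, which makes the transfer exact on the ordinary Kazhdan-Lusztig basis, and the equivalences above.

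\medskip

Section \ref{schur} recalls $q$-Schur algebras and expresses monomial characters in their terms. Section \ref{main} proves CI, the equivalence of (a) and (b) in BRT, and BRT'. Section \ref{dual} gives a dual argument, which adds statement (c) to BRT. Section \ref{cases} derives some unconditional cases, and Section \ref{final} contains further remarks.

\section{Monomial characters and $q$-Schur algebras}\label{schur}

Fix $N\geq1$. Let $\alpha=(\alpha_1,\ldots,\alpha_N)$ be a sequence of nonnegative integers with sum $n$. It divides $\{1,\ldots,n\}$ into consecutive intervals $I_1(\alpha),\ldots,I_N(\alpha)$ of these sizes. Let $S_\alpha$ be the corresponding Young subgroup and $w_\alpha$ its longest element. Put
$$c_\alpha=C'_{w_\alpha},\qquad[\alpha]!=\prod_i[1][2]\cdots[\alpha_i],\qquad e_\alpha=c_\alpha/[\alpha]!.$$
Then $e_\alpha$ is an idempotent. We have $e_\alpha C'_u=C'_u$ if $u$ is longest in $S_\alpha u$, and $C'_ue_\beta=C'_u$ if $u$ is longest in $uS_\beta$. The $C'_u$ with both properties form a basis of $e_\alpha H_ne_\beta$.

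\medskip

The \emph{$q$-Schur algebra} $\mathcal S(N,n)$ consists of the matrices $(X_{\alpha\beta})$ with $X_{\alpha\beta}\in e_\alpha H_ne_\beta$. Its simple modules are
$$V_\lambda=\bigoplus_\alpha e_\alpha S^\lambda,\qquad\lambda\vdash n,\quad\ell(\lambda)\leq N.$$
Note that $\dim e_\alpha S^\lambda=K_{\lambda\alpha}$, which vanishes if $\ell(\lambda)>N$.

\medskip

Let $\Theta(N,n)$ be the set of $N\times N$ matrices of nonnegative integers with total sum $n$. A matrix $A\in\Theta(N,n)$ with row sums $\alpha$ and column sums $\beta$ determines the $(S_\alpha,S_\beta)$-double coset
$$\{u\in S_n\colon|I_i(\alpha)\cap u(I_j(\beta))|=A_{ij}\text{ for all }i,j\}.$$
Let $u_A$ be its longest element. Define $\{A\}\in\mathcal S(N,n)$ to have the entry $C'_{u_A}/[\beta]!$ in position $(\alpha,\beta)$, and zeros elsewhere. As a map $c_\beta H_n\to c_\alpha H_n$, it sends $c_\beta$ to $C'_{u_A}$. These elements form the \emph{canonical basis} of $\mathcal S(N,n)$, see \cite{blm,du}.

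\medskip

For $X\in\mathcal S(N,n)$, define
$$\ch(X)=\sum_{\ell(\lambda)\leq N}\tr(X,V_\lambda)\,s_\lambda.$$
An element of $e_\alpha H_ne_\alpha$ has the same trace on $e_\alpha S^\lambda$ as on $S^\lambda$. Therefore
\begin{equation}\label{diag}
\ch(X)=\sum_\alpha\ch(X_{\alpha\alpha}),
\end{equation}
and this function has at most $N$ rows.

\medskip

Let $\dot U$ be Lusztig's modified quantized enveloping algebra of $\mathfrak{sl}_N$, and let $\dot B$ be its canonical basis \cite{lbook}. Write $L(\kappa)$ for the simple module of dominant highest weight $\kappa$, and $\bar\lambda$ for the image of $\lambda$ in the weight lattice $\Z^N/\Z(1,\ldots,1)$. The maps in the next theorem come from \cite{blm,ltransfer}. Their compatibility with canonical bases was conjectured by Lusztig and proved by Schiffmann and Vasserot \cite{sv}; see \cite{lw} for an account in finite type. Here $I$ is the $N\times N$ identity matrix.

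\begin{thm}[Transfer theorem]\label{transfer}
There are surjective algebra homomorphisms $\pi_n\colon\dot U\to\mathcal S(N,n)$, $n\geq0$, with the following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The pullback of $V_\lambda$ along $\pi_n$ is $L(\bar\lambda)$.
\item For $b\in\dot B$, the element $\pi_n(b)$ is either $0$ or some $\{A\}$.
\item For every $A\in\Theta(N,n)$, there is $b_A\in\dot B$ such that $\pi_{n+MN}(b_A)=\{A+MI\}$ for all $M\geq0$.
\end{enumerate}
\end{thm}

Weight multiplicities form a unitriangular matrix, and only finitely many dominant weights lie below a given one. So for $x\in\dot U$, there are unique scalars $\Phi_\nu(x)$, indexed by dominant weights $\nu$, such that
\begin{equation}\label{Phi}
\tr(x,L(\kappa))=\sum_\nu\dim L(\kappa)_\nu\cdot\Phi_\nu(x)\qquad\text{for all dominant }\kappa.
\end{equation}
They compute $h$-coefficients in all degrees at once.

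\begin{lemma}\label{weights}
For $x\in\dot U$ and $n\geq0$, we have
$$\ch(\pi_n(x))=\sum_{\mu\vdash n,\ \ell(\mu)\leq N}\Phi_{\bar\mu}(x)\,h_\mu.$$
In particular, if $\mu\vdash n$ and $\ell(\mu)\leq N$, then the coefficient of $h_{\mu+M^N}$ in $\ch(\pi_{n+MN}(x))$ is the same for all $M\geq0$.
\end{lemma}
\begin{proof}
Take $\lambda\vdash n$ with $\ell(\lambda)\leq N$. Every dominant weight of $L(\bar\lambda)$ equals $\bar\mu$ for a unique $\mu\vdash n$ with $\ell(\mu)\leq N$, and $\dim L(\bar\lambda)_{\bar\mu}=K_{\lambda\mu}$. By Theorem \ref{transfer}(a) and \eqref{Phi},
$$\tr(\pi_n(x),V_\lambda)=\sum_{\ell(\mu)\leq N}K_{\lambda\mu}\Phi_{\bar\mu}(x).$$
Multiply by $s_\lambda$ and sum over $\lambda$. If $K_{\lambda\mu}\neq0$, then $\ell(\lambda)\leq\ell(\mu)$, so the sum over $\lambda$ produces all of $h_\mu$. The last claim holds because $\mu$ and $\mu+M^N$ define the same weight.
\end{proof}

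\section{A proof of the main theorem}\label{main}

We begin with the column identity. Adding $I$ to the permutation matrix of $w$ would prove a version of it with an extra factor $[2]^n$, and dividing by this factor does not preserve $\cP$ or $\cU$. To avoid the factor, we use one more row and column, and shift the permutation matrix off the diagonal.

\begin{proof}[Proof of CI]
Take $N=n+1$. Let $P\in\Theta(N,n)$ have ones in positions $(w(j)+1,j)$, and let $Z\in\Theta(N,n)$ have ones in positions $(j,j+1)$, for $1\leq j\leq n$. We apply Lemma \ref{weights} to $x=b_Pb_Z$.

The matrix $P$ has row sums $(0,1^n)$ and column sums $(1^n,0)$, and for $Z$ these are interchanged. Both Young subgroups are trivial, $u_P=w$, and $u_Z$ is the identity. Hence the only nonzero entry of $\pi_n(x)=\{P\}\{Z\}$ is a diagonal entry equal to $C'_w$. By \eqref{diag},
\begin{equation}\label{down}
\ch(\pi_n(x))=\ch_w.
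\end{equation}

Now consider $\pi_{2n+1}(x)=\{P+I\}\{Z+I\}$. The matrix $P+I$ has row sums $\alpha=(1,2^n)$ and column sums $\beta=(2^n,1)$. A permutation lies in its double coset when it sends the two positions of $I_j(\beta)$, $j\leq n$, into the intervals $I_j(\alpha)$ and $I_{w(j)+1}(\alpha)$, and sends the last position into $I_{n+1}(\alpha)$. The longest such permutation decreases on each $I_j(\beta)$, and its inverse decreases on each $I_i(\alpha)$. This is the description of $\widehat w$, so $u_{P+I}=\widehat w$.

The matrix $Z+I$ has row sums $\beta$ and column sums $\alpha$, and its entries are $|I_i(\beta)\cap I_j(\alpha)|$. Its double coset is therefore $S_\beta S_\alpha$. The group $S_\beta$ is generated by the simple reflections with odd index, and $S_\alpha$ by those with even index. The longest element $w_\beta w_\alpha$ is thus a product of $2n$ distinct simple reflections. Its Kazhdan-Lusztig element is the product of the corresponding $C'_s$, namely $c_\beta c_\alpha$.

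It follows that the only nonzero entry of $\pi_{2n+1}(x)$ is
$$\frac{C'_{\widehat w}}{[\beta]!}\cdot\frac{c_\beta c_\alpha}{[\alpha]!}=C'_{\widehat w}e_\beta e_\alpha,$$
in position $(\alpha,\alpha)$. Characters are invariant under cyclic rotation of factors, so
\begin{equation}\label{up}
\ch(\pi_{2n+1}(x))=\ch(e_\alpha C'_{\widehat w}e_\beta)=\ch_{\widehat w}.
\end{equation}
In particular, $\ch_{\widehat w}$ has at most $n+1$ rows. The identity follows from \eqref{down}, \eqref{up} and Lemma \ref{weights}.
\end{proof}

Expansions in skew Schur functions are far from unique. The next lemma shows that, for shapes of small overlap, certain sums of coefficients are nevertheless determined.

\begin{lemma}\label{top}
Let $\cC$ be $\cP$, $\cU$ or $\R_{\geq0}$, and let $L\geq1$ be an integer. Suppose that $G$ has at most $N$ rows, and that $G=\sum_Dc_Ds_D$, a finite sum in which $c_D\in\cC$ and $\ov(D)\leq L$. If $\ell(\nu)=N$ and $\nu_N\geq L$, then
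$$\langle G,m_\nu\rangle=\sum_{\rows(D)=\nu}c_D\in\cC.$$
\end{lemma}
\begin{proof}
Deleting empty rows changes neither $s_D$ nor $\ov(D)$, so assume that there are none.

We first claim that $c_D=0$ if $D$ has $k>N$ rows. Fill each column of the conjugate shape $D^c$ with $1,2,3,\ldots$ from the top. The result is a semistandard tableau with $k$ entries equal to $1$. So some Schur function in $s_{D^c}$ has first row of length at least $k$, and some $s_\lambda$ with $\ell(\lambda)\geq k$ occurs in $s_D$. The coefficient of this $s_\lambda$ in $G$ is zero. It is also a sum of elements of $\cC$, because skew Schur functions are Schur positive, and one summand is a positive multiple of $c_D$. Nonzero elements of $\cC$ cannot cancel, which proves the claim.

Now let $D=\lambda/\mu$ have $k\leq N$ rows. The Jacobi-Trudi identity reads
$$s_D=\sum_{\sigma\in S_k}\operatorname{sgn}(\sigma)\prod_{i=1}^kh_{\lambda_i-\mu_{\sigma(i)}-i+\sigma(i)}.$$
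If $k<N$, no term equals $\pm h_\nu$. Suppose that $k=N$ and that $\sigma$ is not the identity. Then $\sigma(i)<i$ for some $i$, and
$$\lambda_i-\mu_{\sigma(i)}-i+\sigma(i)\leq\lambda_i-\mu_{i-1}-1\leq L-1.$$
All $N$ parts of $\nu$ are at least $L$, so this term is not $\pm h_\nu$ either. The identity permutation contributes $h_{\rows(D)}$, and the formula follows.
\end{proof}

\begin{proof}[Proof that {\rm(a)} and {\rm(b)} in BRT are equivalent]
Each $h_\lambda$ is the skew Schur function of a horizontal strip, so (a) implies (b). Conversely, assume (b) for alternating permutations, and take $w\in S_n$ and $\lambda\vdash n$. By CI, we may apply Lemma \ref{top} with
$$G=\ch_{\widehat w},\qquad N=n+1,\qquad L=1,\qquad\nu=\lambda+1^{n+1}.$$
It gives $\phi^\lambda(C'_w)=\phi^\nu(C'_{\widehat w})\in\cC$.
\end{proof}

The proof shows more: any positive broken ribbon rule for $\ch_{\widehat w}$ is also a positive rule for $\phi^\lambda(C'_w)$. One adds up the weights of the broken ribbons whose row lengths rearrange to $\lambda+1^{n+1}$.

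\begin{proof}[Proof of BRT']
Clearly (a) implies (b) and (c). For the converses, fix $w\in S_n$ and $\lambda\vdash n$. Take $N=n$, and let $A$ be the permutation matrix with $u_A=w$. For $M\geq1$, put
$$w_M=u_{A+MI}\in S_{n(M+1)},\qquad\nu=\lambda+M^n.$$
All row and column sums of $A+MI$ are $M+1$. By \eqref{diag},
$$\ch_{w_M}=([M+1]!)^n\ch(\{A+MI\}).$$
So $\ch_{w_M}$ has at most $n$ rows, and Lemma \ref{weights} for $x=b_A$ yields
\begin{equation}\label{deep}
\phi^{\nu}(C'_{w_M})=([M+1]!)^n\,\phi^\lambda(C'_w).
\end{equation}
The factor $([M+1]!)^n$ is positive at $v=r$.

Since $n$ is fixed and $f$ is sublinear, all large $M$ satisfy
$$f(n(M+1))\leq M\leq\nu_n\qquad\text{and}\qquad\nu_1\leq M+n\leq(1+\varepsilon)\nu_n.$$
If (c) holds, the left-hand side of \eqref{deep} is therefore nonnegative at $v=r$ for large $M$. If (b) holds, the same conclusion follows from Lemma \ref{top} with $\cC=\R_{\geq0}$ and $L=M$. In both cases, $\phi^\lambda(C'_w)\geq0$ at $v=r$.
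\end{proof}

\section{A proof via quasisymmetric functions}\label{dual}

We now complete the proof of BRT. The argument also gives a second proof that (b) implies (a), without the Jacobi-Trudi identity.

\medskip

For a composition $\beta$ with positive parts, let $M_\beta$ and $F_\beta$ be the monomial and fundamental quasisymmetric functions. Recall that
\begin{equation}\label{FM}
F_\beta=\sum_\gamma M_\gamma,\qquad M_\beta=\sum_\gamma(-1)^{\ell(\gamma)-\ell(\beta)}F_\gamma,
\end{equation}
where both sums run over the refinements $\gamma$ of $\beta$. Gessel \cite{gessel} showed that the coefficient of $F_\beta$ in a symmetric function $g$ is $\langle s_D,g\rangle$, where $D$ is the ribbon with row lengths $\beta$. The resulting duality between ribbons and $F$-positive symmetric functions is studied in \cite{btvw}.

\begin{lemma}\label{complete}
Let $\nu\vdash d$ have $N$ parts. There is an $F$-positive symmetric function $g$ such that $g-m_\nu$ is a linear combination of the $m_\mu$ with $\ell(\mu)>N$.
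\end{lemma}
\begin{proof}
Let $E_k$ be the sum of the $F_\beta$ over all compositions $\beta$ of $d$ with $k$ parts. By \eqref{FM}, the coefficient of $M_\gamma$ in $E_k$ is $\binom{\ell(\gamma)-1}{k-1}$. So $E_k$ is symmetric and involves only the $m_\mu$ with $\ell(\mu)\geq k$.

The function $m_\nu$ is the sum of the $M_\beta$ over the distinct rearrangements $\beta$ of $\nu$. By \eqref{FM}, the coefficient of $F_\gamma$ in $m_\nu$ can be negative only if $\ell(\gamma)>N$. Hence $g=m_\nu+c\sum_{k>N}E_k$ works for large $c$.
\end{proof}

\begin{proof}[End of the proof of BRT]
Assume (b). The skew Schur function of a broken ribbon is the product of those of its components. Moreover, the product of two ribbon Schur functions is the sum of two others, obtained by joining the ribbons horizontally and vertically. So $\ch_w$ is a combination of ribbon Schur functions with coefficients in $\cC$, and Gessel's formula gives (c).

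Now assume (c) for alternating permutations. Take $w\in S_n$ and $\lambda\vdash n$, and choose $g$ as in Lemma \ref{complete} for $\nu=\lambda+1^{n+1}$. By CI, the function $\ch_{\widehat w}$ is orthogonal to every $m_\mu$ with $\ell(\mu)>n+1$, and
$$\phi^\lambda(C'_w)=\langle\ch_{\widehat w},m_\nu\rangle=\langle\ch_{\widehat w},g\rangle\in\cC.$$
This is (a).
\end{proof}

\section{Some cases of the conjecture at real $q$}\label{cases}

The same formalism moves known cases to other shapes. For $\ell(\lambda)\leq N$, define
$$\lambda^-=(\lambda_1-\lambda_N,\ldots,\lambda_N-\lambda_N),\qquad\lambda^*=(\lambda_1-\lambda_N,\ldots,\lambda_1-\lambda_1).$$
The first partition arises by deleting the columns of height $N$. The second is the complement of $\lambda$ in the $N\times\lambda_1$ rectangle. Given $r>0$, call $\mu\vdash d$ \emph{$r$-positive} if $\phi^\mu(C'_u)\geq0$ at $v=r$ for all $u\in S_d$. The empty partition is $r$-positive.

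\begin{thm}\label{comp}
Suppose that $w\in S_n$ has at most $N-1$ ascents, and that $\lambda\vdash n$ has at most $N$ parts. If $\lambda^-$ or $\lambda^*$ is $r$-positive, then $\phi^\lambda(C'_w)\geq0$ at $v=r$.
\end{thm}
\begin{proof}
All inequalities below refer to values at $v=r$.

Let $\mu\vdash d$ be $r$-positive with $\ell(\mu)\leq N$. We claim that $\Phi_{\bar\mu}(b)\geq0$ for all $b\in\dot B$. By Lemma \ref{weights}, this number is the coefficient of $h_\mu$ in $\ch(\pi_d(b))$. By Theorem \ref{transfer}(b) and \eqref{diag}, it vanishes unless $\pi_d(b)=\{A\}$ for a matrix $A$ whose row sums and column sums are the same sequence $\alpha$. In that case it equals $\phi^\mu(C'_{u_A})/[\alpha]!\geq0$.

The partitions $\lambda$ and $\lambda^-$ define the same weight. The diagram automorphism $\sigma$ of $\dot U$ permutes $\dot B$, and its action on weights exchanges $\bar\lambda$ and $\overline{\lambda^*}$. Twisting the modules in \eqref{Phi} by $\sigma$ gives $\Phi_{\bar\lambda}(b)=\Phi_{\overline{\lambda^*}}(\sigma(b))$. So under either hypothesis, $\Phi_{\bar\lambda}(b)\geq0$ for all $b\in\dot B$.

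Let $\alpha$ list the lengths of the maximal decreasing runs of $w$, padded with zeros to length $N$. Then $C'_we_\alpha=C'_w$, and hence
$$[\alpha]!\,\phi^\lambda(C'_w)=\phi^\lambda(C'_wc_\alpha)=\phi^\lambda(c_\alpha C'_w).$$
The element $c_\alpha C'_w$ lies in $e_\alpha H_ne_\alpha$, and the structure constants of the Kazhdan-Lusztig basis of $H_n$ lie in $\N[v,v^{-1}]$ \cite{springer}. So $c_\alpha C'_w$ is a nonnegative combination of elements $C'_{u_A}$, where $A$ has row and column sums $\alpha$. For each of them, $\phi^\lambda(C'_{u_A})=[\alpha]!\,\Phi_{\bar\lambda}(b_A)\geq0$.
\end{proof}

By \cite{hooks} and \cite{ten}, hooks and partitions of size at most $10$ are $r$-positive for every $r>0$. This gives the following.

\begin{cor}
Suppose that $w\in S_n$ has at most $N-1$ ascents, and that $\lambda\vdash n$ has at most $N$ parts. If $\lambda^-$ or $\lambda^*$ is a hook or has size at most $10$, then $\phi^\lambda(C'_w)\geq0$ for all real $v>0$. In particular, this holds for
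$$\lambda=(m^i,(m-1)^j,c),\qquad i\geq1,\quad i+j+1=N,\quad0\leq c<m.$$
\end{cor}

\section{Final remarks}\label{final}

\subsection{} Haiman's conjecture remains open. Theorems \ref{brt} and \ref{thick} are equivalences, and we have not established any of the equivalent statements. The unconditional results of this paper about individual coefficients are CI, identity \eqref{deep} and those of Section \ref{cases}.

\medskip

\subsection{} There is a structural reason to prefer statement (b) of BRT to HC. A direct summand of a sum of Young permutation modules need not be such a sum, so $h$-positivity does not pass formally to the summands that correspond to Kazhdan-Lusztig elements. Ribbon Schur functions, on the other hand, are the characteristics of the indecomposable projective modules of the $0$-Hecke algebra \cite{kt}, and summands of projective modules are projective. By BRT, the positivity part of HC would follow if the coefficient of each power of $v$ in $\ch_u$ were realized by a projective $0$-Hecke module, for every alternating $u$. We do not know how to construct such modules.

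\medskip

\subsection{} The evaluation at $v=r$ in BRT' is used only to divide by the factorial in \eqref{deep}. Suppose that the normalized characters $\ch(\{A\})$, $A\in\Theta(N,n)$, expand with coefficients in $\cU$ in shapes of overlap $o(n)$. Then Lemmas \ref{weights} and \ref{top} give HC in full. We do not know whether the same hypothesis on the functions $\ch_w$ themselves is enough.

\end{document}
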